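\documentclass[11pt,3p,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[inline]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{Equal Predictive Ability Tests with Expanding Estimation Windows:\\
Validity of the Diebold--Mariano Test for Nested Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hypothesis that a forecasting model, with its parameters estimated, is on average no more accurate than a benchmark nested in it.
Normal critical values have been justified for this finite-sample hypothesis when the estimation window is bounded.
With expanding windows the Diebold--Mariano statistic is not asymptotically normal, and their use has rested on simulations.
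We prove that the one-sided test with normal critical values is asymptotically valid on the entire null hypothesis, at every level below one half and for every interior sample split.
With one additional predictor, the result allows for multi-step forecasts, conditional heteroskedasticity and, in panels, weak or strong cross-sectional dependence.
With several predictors it holds when the variance of their scores is proportional to their second moment matrix, and otherwise under a predictor-by-predictor version of the null.
No smaller critical value is valid for all sample splits.
The proof rests on a new exact tail inequality for a ratio of quadratic functionals of Brownian motion with drift.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Two different null hypotheses of equal predictive ability (EPA) are in use for forecasts made with estimated models.
The population hypothesis compares the models at their limiting parameter values: see \citet{west96}, \citet{clark01,clark05}, \citet{mccracken07}, \citet{clark07} and \citet{pitarakis20}.
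The finite-sample hypothesis compares the forecasts that are actually issued, estimation error included.
It is the hypothesis of \citet[][DM hereafter]{diebold95} and \citet{giacomini06}, and of the panel tests of \citet[][APUY hereafter]{akgun24} and \citet{qu24}.
It is also the relevant one for a user who must choose between two forecasts.

The theory for the second hypothesis does not cover the usual way of producing forecasts, which is to re-estimate on all past data.
DM and APUY place their assumptions directly on the loss differentials and set nested models aside.
\citet{giacomini06} allow for nested models but require a bounded estimation window, and \citet{akgun25} retain this restriction in panels.
The estimation scheme matters: \citet{mccracken20} shows that the statistic can diverge under the null if the parameters are estimated only once.
For expanding windows, \citet{clark15} derive a nonstandard limit and propose a bootstrap.
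The simulations in \citet{clark13,clark15} suggest that normal critical values nevertheless work reasonably well, and \citet{diebold15} draws on this evidence in recommending them.
To our knowledge, this recommendation has not been proved correct for any number of predictors or any interior sample split.

The main aim of this paper is to prove it for the one-sided test.
Let $\lambda\in(0,1)$ be the share of the sample used for the first estimate, and let the larger model have $k$ additional predictors.
We show that the asymptotic probability of wrongly declaring the larger model more accurate is at most the nominal level.
This holds for every $\lambda$, every level below one half and every coefficient vector in the null, provided that $k=1$ or that the score variance is proportional to the second moment matrix.
These are the cases in which the limit at the boundary of the null depends only on $k$ and $\lambda$.
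For general score variances we obtain the same bound when none of the suitably rotated predictors improves on the benchmark by itself.
The results are stated for panels and apply to the statistic that APUY recommend under arbitrary cross-sectional dependence (CD).

The problem differs from that of the population hypothesis in two ways.
First, the null is composite, and on its boundary the additional coefficients are not zero.
They are just large enough to pay for the error made in estimating them.
Second, the numerator of the statistic is not a martingale in calendar time, since estimation error makes the conditional mean of the loss differential random and persistent.
Our proof writes the limiting numerator and squared denominator as a sum of Poisson jumps.
It then reduces the denominator, jump by jump, until the pair satisfies an exact Stein identity whose remainder has a known sign.
The finite-sample null supplies the condition under which this construction works.

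Several ingredients are borrowed.
The limit distribution is that of \citet{clark15}, and the simple form of its numerator is due to \citet{hansen15}.
The Poisson representation is in the spirit of \citet{pitman82}, and the final step uses the equation of \citet{stein72}.
The construction was guided by the embedding of martingales in Brownian motion \citep{monroe72}, and by the observation that sampling for longer after high outcomes biases a sample mean downwards \citep{shin19}.

Section \ref{sec:frame} introduces the framework and the hypothesis.
Section \ref{sec:tests} states the results and their limits.
Section \ref{sec:guide} gives guidelines for applications and Section \ref{sec:conc} concludes.
The proofs are in two appendices.

\textbf{Notation.}
$\Phi$ is the standard normal distribution function, $\bar\Phi=1-\Phi$, and $\phi_v$ is the $N(0,v)$ density.
The Euclidean norm is $\|\cdot\|$, $x_+=\max(x,0)$, and $\Rightarrow$ denotes weak convergence.
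Throughout,
\[
c=1-\lambda,\qquad \tau=\log(1/\lambda).
\]

\section{Testing Framework and the Hypothesis}\label{sec:frame}

Let $\mathbf y_t$ collect the target variable for units $i=1,\dots,n$ at time $t=1,\dots,T$, and suppose that
\begin{equation}\label{eq:model}
\mathbf y_t=\mathbf X_{1t}\boldsymbol\beta+\mathbf X_{2t}\boldsymbol\gamma+\mathbf u_t .
\end{equation}
The matrix $\mathbf X_t=(\mathbf X_{1t},\mathbf X_{2t})$ is known at time $t-h$, where $h\ge1$ is the forecast horizon.
The benchmark uses $\mathbf X_{1t}$, which may be empty.
The larger model adds the $k\geq 1$ columns of $\mathbf X_{2t}$.
The number of coefficients and $h$ are fixed, while $n$, the coefficients and the law of the data may change with $T$.
A single time series is the case $n=1$.
For fixed $n$, unit-specific or cluster-specific coefficients are obtained with block diagonal regressors.

For $t=R+1,\dots,T$, both models are estimated by least squares on the dates $1,\dots,t-h$.
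Let $e_{1,it}$ and $e_{2,it}$ be the forecast errors of the benchmark and of the larger model.
Define
\[
\Delta L_{it}=e_{1,it}^2-e_{2,it}^2,\qquad \Delta\bar L_t=\frac1n\sum_{i=1}^n\Delta L_{it}.
\]

\textbf{The null hypothesis and the alternative.}
We test
\begin{equation}\label{eq:null}
H_0:\ \sum_{t=R+1}^T\E(\Delta\bar L_t)\le0
\qquad\text{against}\qquad
H_1:\ \sum_{t=R+1}^T\E(\Delta\bar L_t)>0 .
\end{equation}
Equality in \eqref{eq:null} is the finite-sample version of the overall EPA hypothesis of APUY.
The expected loss differential varies with $t$, because the estimates improve as the window expands.
Only its average is restricted.

\section{The Test Statistic and Its Asymptotic Properties}\label{sec:tests}

\subsection{The statistic and its limit}

Let $\Delta\tilde L_t$ be $\Delta\bar L_t$ minus its average over $t=R+1,\dots,T$.
The statistic is
\begin{equation}\label{eq:stat}
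S_{nT}=\frac{\sum_{t=R+1}^T\Delta\bar L_t}{\big(\sum_{|t-s|<h}\Delta\tilde L_t\,\Delta\tilde L_s\big)^{1/2}},
\end{equation}
with $S_{nT}=0$ if the sum in the denominator is not positive.
This is the DM statistic for the cross-sectional averages.
It equals $S^{(3)}_{nT}$ of APUY with the truncated kernel, and its variance estimator is of the type of \citet{driscoll98}.
The test of level $\alpha$ rejects $H_0$ if $S_{nT}>\Phi^{-1}(1-\alpha)$.

For constants $a_T>0$, put $\mathbf Q_t=\mathbf X_t'\mathbf X_t/n$ and $\boldsymbol\xi_t=\mathbf X_t'\mathbf u_t/a_T$.

\begin{assumption}\label{ass:1}
\begin{enumerate*}[label=(\alph*)]
\item $R/T\to\lambda\in(0,1)$.
\item $(\mathbf X_t,\mathbf u_t)$ is adapted to a filtration $\mathcal F_t$, $\E(\boldsymbol\xi_t\mid\mathcal F_{t-h})=\mathbf 0$, and $\E\|\boldsymbol\xi_t\|^2$ and $\E\|\mathbf Q_t\|^2$ are uniformly bounded.
\item Uniformly in $r\in[0,1]$ and in probability, $T^{-1}\sum_{t\le rT}\mathbf Q_t\to r\mathbf Q$ and $T^{-1}\sum_{t\le rT}\boldsymbol\xi_t\boldsymbol\xi_{t-j}'\to r\boldsymbol\Gamma_j$ for $0\le j<h$, with $\mathbf Q$ positive definite.
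\item $T^{-1/2}\sum_{t\le rT}\boldsymbol\xi_t$ converges weakly to a Brownian motion with positive definite variance $\boldsymbol\Omega=\boldsymbol\Gamma_0+\sum_{j=1}^{h-1}(\boldsymbol\Gamma_j+\boldsymbol\Gamma_j')$.
\end{enumerate*}
\end{assumption}

These are the usual conditions for direct multi-step forecasts.
The constant $a_T$ absorbs the strength of the CD.
It is typically $\sqrt n$ under weak CD and $n$ under strong CD, and it is not needed to compute \eqref{eq:stat}.

A block triangular change of regressors leaves both forecasts unchanged.
We use one to make $\mathbf Q$ the identity and to make the block of $\boldsymbol\Omega$ belonging to $\mathbf X_{2t}$ equ to $\mathrm{diag}(\rho_1,\dots,\rho_k)$.
The $\rho_j>0$ are thus the eigenvalues of the long-run variance of the additional scores relative to the second moment matrix of the additional predictors, with the benchmark regressors partialled out.
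In these coordinates define
\[
\delta_{jT}=\frac{n\sqrt T}{a_T}\,\frac{\gamma_j}{\sqrt{\rho_j}},\qquad D_t=\frac{n^2}{a_T^2}\,\Delta\bar L_t .
\]

Let $W_1,\dots,W_k$ be independent standard Brownian motions.
For $\boldsymbol\delta\in\mathbb R^k$, put $Y_j(r)=\delta_jr+W_j(r)$ and
\begin{equation}\label{eq:MV}
M=\frac12\sum_{j=1}^k\rho_j\Big\{Y_j(1)^2-\frac{Y_j(\lambda)^2}{\lambda}-\tau\Big\},
\qquad
V=\sum_{j=1}^k\rho_j^2\int_\lambda^1\frac{Y_j(r)^2}{r^2}\dd r .
\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that Assumption \ref{ass:1} holds.
\begin{enumerate*}[label=(\roman*)]
\item If $\boldsymbol\delta_T\to\boldsymbol\delta$, then $(\sum_{t>R}D_t,\,S_{nT})\Rightarrow(2M,\,M/\sqrt V)$.
\item If $\|\boldsymbol\delta_T\|\to\infty$, then $\sum_{t>R}D_t\to\infty$ in probability.
\end{enumerate*}
\end{proposition}

For time series, part (i) is in substance the result of \citet{clark15}.
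A proof under our assumptions is included for completeness.
Since
\begin{equation}\label{eq:mean}
\E(2M)=\sum_{j=1}^k\rho_j\,(c\,\delta_j^2-\tau),
\end{equation}
the $j$th predictor brings a gain $\rho_jc\,\delta_j^2$ and an estimation cost $\rho_j\tau$.
The limiting form of $H_0$ is $\E(M)\le0$.

\subsection{An inequality for the limit distribution}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\lambda\in(0,1)$, $k\ge1$ and $\rho_1,\dots,\rho_k>0$.
Suppose that
\begin{equation}\label{eq:cond}
\sum_{j:\,\rho_j=\rho}(c\,\delta_j^2-\tau)\le0\qquad\text{for each }\rho\in\{\rho_1,\dots,\rho_k\}.
\end{equation}
Then
\[
\PP\big(M>z\sqrt V\big)\le1-\Phi(z)\qquad\text{for all }z\ge0 .
\]
\end{theorem}

When the $\rho_j$ are equal, \eqref{eq:cond} is exactly the limiting null $\E(M)\le0$.
The inequality is not an approximation in $k$, $\lambda$ or $z$.

A calculation of moments indicates why it may hold.
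We have
\begin{equation}\label{eq:var}
\mathrm{Var}(M)=\sum_j\rho_j^2(c\,\delta_j^2+c),\qquad \E(V)=\sum_j\rho_j^2(c\,\delta_j^2+\tau),
\end{equation}
and $\tau>c$.
On average, therefore, the DM variance estimator is too large, although it ignores the serial correlation created by estimation error.
This does not settle the matter, because $V$ stays random in the limit, $M$ is skewed to the right, and the two are dependent.
At the boundary of the null, the proof constructs a variable $V^*\le V$ with $\E(V^*)=\mathrm{Var}(M)$ for which the normal bound can be verified exactly.

\subsection{Validity of the test}

To pass from the expectations in \eqref{eq:null} to the limit we need an integrability condition.

\begin{assumption}\label{ass:2}
The variables $(-\sum_{t>R}D_t)_+$ are uniformly integrable.
\end{assumption}

This prevents rare, very large estimation errors from determining the sign of the expected loss differential.
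It holds, for example, when a zero forecast is compared with the historical mean of independent and identically distributed data with finite fourth moments.

\begin{theorem}\label{thm:size}
Suppose that Assumption \ref{ass:1} holds and let $\alpha\in(0,1/2)$.
Then
\[
\limsup_{T\to\infty}\PP\big(S_{nT}>\Phi^{-1}(1-\alpha)\big)\le\alpha
\]
in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\rho_1=\dots=\rho_k$, Assumption \ref{ass:2} holds, and $H_0$ holds for every $T$;
\item the $\rho_j$ are arbitrary and $\limsup_T c\,\delta_{jT}^2\le\tau$ for every $j$.
\end{enumerate}
\end{theorem}

Case (i) does not assume that the coefficients are local to zero.
It covers every sequence of coefficients in the null, so the conclusion is uniform over the null.

\subsection{Special cases and extensions}

\textbf{One additional predictor.}
If $k=1$, the equality of the $\rho_j$ is no restriction.
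The test is then valid for any horizon, with conditional heteroskedasticity and with weak or strong CD.
This includes a single predictive regression compared with the historical mean.
It also includes a pooled panel regression with one additional predictor.

\textbf{Several additional predictors.}
The $\rho_j$ are equal for one-step forecasts of a time series with conditionally homoskedastic errors.
In a pooled panel with $h=1$ and a constant conditional variance matrix of $\mathbf u_t$, they are equal if the regressors are common to all units, whatever that matrix is.
For unequal $\rho_j$, case (ii) applies.
By \eqref{eq:mean}, its hypothesis says that none of the $k$ rotated predictors, added alone, improves on the benchmark in the limit.
It contains the population hypothesis $\boldsymbol\gamma=\mathbf 0$ in its interior.

\textbf{Sharpness and many predictors.}
The next result shows that the critical value cannot be lowered uniformly in $\lambda$.
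It also covers the full limiting null with unequal $\rho_j$ when no single direction dominates.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label=(\roman*)]
\item Fix $k$ and the $\rho_j$, and let $\delta_j^2=\tau/c$. As $\lambda\to1$, $M/\sqrt V\Rightarrow N(0,1)$.
\item Fix $\lambda$ and consider a sequence of parameters $(k,\boldsymbol\rho,\boldsymbol\delta)$ with $\E(M)\le0$ and $\max_j\rho_j^2/\E(V)\to0$. Then $\limsup\PP(M>z\sqrt V)\le1-\Phi(z)$ for all $z\ge0$.
\end{enumerate}
\end{proposition}

\textbf{What is not proved.}
With a few dominant and unequal $\rho_j$, the null $\E(M)\le0$ allows a gain in one direction to be offset by the estimation cost in another.
We do not know whether the normal bound holds in that case.
We also make no claim about the left tail of $S_{nT}$, and hence none about the two-sided test.
Rolling windows of length proportional to $T$ are not covered.

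\section{Guidelines for Empirical Applications}\label{sec:guide}

The results suggest the following procedure for nested models estimated on expanding windows.

\noindent\textbf{Step A}-- \textit{Statistic}: Average the loss differentials over units and compute \eqref{eq:stat} with $h-1$ lags.
No preliminary test of CD and no bootstrap is required.

\noindent\textbf{Step B}-- \textit{Decision}: Compare $S_{nT}$ with the one-sided normal critical value.
If a fixed number of clusters is of interest and the models are estimated within each cluster, apply the test to each cluster at the Bonferroni level.

\noindent\textbf{Step C}-- \textit{Interpretation}: If $k=1$ or the $\rho_j$ are equal, a rejection is evidence that the larger model is more accurate after paying for its estimation error.
Otherwise, Theorem \ref{thm:size} supports the weaker conclusion that at least one combination of the additional predictors is worth estimating.

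\section{Conclusions}\label{sec:conc}

We have shown that the one-sided DM test with normal critical values is asymptotically valid for the finite-sample EPA hypothesis when nested models are estimated on expanding windows.
The result covers a single additional predictor under general dependence, and any number of predictors with equal relative score variances.
In these cases a bounded estimation window is not needed for the validity of the test, although the statistic is not asymptotically normal without it.
The main remaining question is whether the restriction on the score variances can be removed.

\appendix

\section{Proof of Theorem \ref{thm:main}}

In this appendix $a$ is purely imaginary, $b\ge0$, and
\[
w=b-a^2/2\ge0,\qquad \mathcal D=\partial_a+a\,\partial_b,\qquad\text{so that }\mathcal Dw=0 .
\]
The \emph{exponent} of a random pair $(M,V)$ with $V\ge0$ is $\Psi(a,b)=\log\E e^{aM-bV}$.
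We say that $(M^*,V^*)$ \emph{dominates} $(M,V)$ if the pairs can be coupled so that $M\le M^*$ and $V\ge V^*$.
Domination is preserved by independent sums.
It implies $\PP(M>z\sqrt V)\le\PP(M^*>z\sqrt{V^*})$ for $z\ge0$.

We call a pair \emph{regular} if it has finite means, $V>0$ almost surely, and for $b>0$
\begin{equation}\label{eq:regular}
\mathcal D\Psi(a,b)=-w\int e^{ax-bv}K(\mathrm dx,\mathrm dv)
\end{equation}
for a finite nonnegative measure $K$ on $\mathbb R\times[0,\infty)$.
Independent sums of regular pairs are regular.
If $(M,V)$ is regular, so is $(\rho M,\rho^2V)$ for $\rho>0$.

Define
\[
\kappa_0=\frac1c,\qquad
\eta=\sqrt{\tfrac14+2b},\qquad
\kappa=\eta\coth(\eta\tau)+\tfrac12,\qquad
\theta=\sqrt{\kappa_0+2b},\qquad
\bar\kappa=\theta\coth(\theta\ell),
\]
where $\ell=\sqrt c\,\operatorname{artanh}\sqrt c$.
Both $\kappa$ and $\bar\kappa$ are functions of $b$ that equal $\kappa_0$ at $b=0$.
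Moreover,
\begin{equation}\label{eq:series}
c\le\ell=\sum_{j\ge1}\frac{c^j}{2j-1}\le\sum_{j\ge1}\frac{c^j}{j}=\tau .
\end{equation}
For $l,u>0$ define
\[
p(u)=\frac1{\sqrt{2\pi u}},\qquad
\Theta_l(u)=\sum_{j\ge1}e^{-j^2\pi^2u/(2l^2)},\qquad
G_l=\partial_l\Theta_l,\qquad A_l=\Theta_{2l}-2\Theta_l .
\]
The proof uses five lemmas.
Lemmas \ref{lem:mehler} and \ref{lem:theta} collect consequences of classical formulas.

\begin{lemma}\label{lem:stein}
A regular pair satisfies $\PP(M>z\sqrt V)\le\bar\Phi(z)$ for all $z\in\mathbb R$.
\end{lemma}

\begin{lemma}\label{lem:mehler}
For $k=1$ and $\rho_1=1$, the pair \eqref{eq:MV} has exponent
\begin{equation}\label{eq:psi}
\Psi_m=-\frac12\log\frac{\kappa+2w}{\kappa_0}-\frac12\log\frac{\sinh(\eta\tau)}{2\eta\sinh(\tau/2)}+m(J-1)-\frac{a\tau}2,
\qquad J=\frac{\kappa+a}{\kappa+2w},
\end{equation}
where $m=\delta_1^2/2$.
\end{lemma}

\begin{lemma}\label{lem:theta}
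Let $\mathcal R_u$ be the range of a Brownian bridge of duration $u$.
\begin{enumerate}[label=(\roman*)]
\item $\Theta_l=p\,\E(l-\mathcal R_u)_+$, $\ G_l=p\,\PP(\mathcal R_u<l)$, and $A_l=p\,\E\min\{\mathcal R_u,(2l-\mathcal R_u)_+\}$.
\item For $x>0$, the integral $\int_0^\infty(1-e^{-x^2u/2})f(u)\dd u/u$ equals $\log\{\sinh(xl)/(xl)\}$ for $f=\Theta_l$, equals $x\coth(xl)-1/l$ for $f=G_l$, and equals $\log\{xl\coth(xl)\}$ for $f=A_l$.
\item There are functions $q_y\ge0$, $y>0$, with $\int_0^\infty e^{-x^2u/2}q_y(u)\dd u=e^{-yx\coth(x\ell)}$. For almost all $u$ and all $y>0$,
\[
u\int_0^\infty q_{y'}(u)\frac{\mathrm dy'}{y'}=A_\ell(u),\qquad
u\int_y^\infty q_{y'}(u)\frac{\mathrm dy'}{y'}\le\bar\Phi(y/\sqrt u).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:key}
Let $\mathcal E(u)=e^{(\kappa_0-1/4)u/2}$ and $\varpi=(\tau G_\ell-\mathcal E\,\Theta_\tau)_+/A_\ell$.
Then $\varpi\le1$, and for all $u>0$ and $y\ge0$,
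\[
\varpi(u)\,e^{\kappa_0y}\,\bar\Phi(y/\sqrt u)\le\tau\{p(u)+G_\ell(u)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:build}
If $0\le m\le\tau\kappa_0/2$, a pair with exponent $\Psi_m$ is dominated by a regular pair.
\end{lemma}

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:stein}.}
Adding $(\sqrt\varepsilon Z,\varepsilon)$, with $Z$ an independent standard normal variable, adds $-\varepsilon w$ to $\Psi$ and leaves \eqref{eq:regular} unchanged.
We may therefore assume $V\ge\varepsilon$ and let $\varepsilon\to0$ at the end.

For $f(x,v)=e^{ax-bv}$ we have $f_v+f_{xx}/2=-wf$ and $\E[(M-aV)f(M,V)]=e^{\Psi}\mathcal D\Psi$.
Hence \eqref{eq:regular} reads
\begin{equation}\label{eq:stein}
\E\big[Mf(M,V)-Vf_x(M,V)\big]=\int\E\big[(f_v+\tfrac12f_{xx})(M+x,V+v)\big]K(\mathrm dx,\mathrm dv).
\end{equation}
By uniqueness of Fourier--Laplace transforms, \eqref{eq:stein} holds for all smooth $f$ with compact support.
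By truncation, it holds for smooth $f$ such that $f,f_x,f_{xx},f_v$ are bounded on $\{v\ge\varepsilon\}$.

Let $\psi$ be smooth and nondecreasing, with $\psi'$ of compact support.
Let $\chi$ be the bounded solution of $y\chi(y)-\chi'(y)=\psi(y)-\E\psi(Z)$.
The functions $\chi'$ and $\chi''$ are bounded \citep[][Lemma 2.4]{chen11}.
Differentiation gives $\chi+y\chi'-\chi''=\psi'$, so $y\chi'$ is bounded too.
Take $f(x,v)=v^{-1/2}\chi(x/\sqrt v)$. Then
\[
xf-vf_x=\psi(x/\sqrt v)-\E\psi(Z),\qquad f_v+\tfrac12f_{xx}=-\tfrac12v^{-3/2}\psi'(x/\sqrt v)\le0 .
\]
Thus \eqref{eq:stein} gives $\E\psi(M/\sqrt V)\le\E\psi(Z)$.
Let $\varepsilon\to0$, and then let $\psi$ increase to the indicator of $(z,\infty)$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:mehler}.}
Put $U_t=Y_1(r)/\sqrt r$ with $r=\lambda e^t$, $0\le t\le\tau$.
Then $M=(U_\tau^2-U_0^2-\tau)/2$ and $V=\int_0^\tau U_t^2\dd t$.
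When $\delta_1=0$, $U$ is a stationary Ornstein--Uhlenbeck process with drift $-U/2$.
By Girsanov's theorem, for general $\delta_1$ its law has density
\[
\phi_1(U_0)\exp\big\{-(U_\tau^2-U_0^2-\tau)/4-V/8+\delta_1U_\tau-\delta_1^2/2\big\}
\]
with respect to Brownian motion started from Lebesgue measure.
For Brownian motion started at $x$, Mehler's formula states that
\[
\E\big[e^{-\eta^2V/2};\,U_\tau\in\mathrm dy\big]
=\Big(\frac{\eta}{2\pi\sinh\eta\tau}\Big)^{1/2}
\exp\Big\{-\frac{\eta\,[(x^2+y^2)\cosh\eta\tau-2xy]}{2\sinh\eta\tau}\Big\}\dd y .
\]
So $\E e^{aM-bV}$ is a Gaussian integral in $(x,y)$.
Its precision matrix has diagonal entries $\kappa+a$ and $\kappa-a$, and off-diagonal entry $-\eta/\sinh\eta\tau$.
We have
\begin{equation}\label{eq:det}
\kappa^2-(\eta/\sinh\eta\tau)^2=\kappa+2b .
\end{equation}
The determinant is therefore $\kappa+2w$, and the $(y,y)$ entry of the inverse is $J$. Hence
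\[
\E e^{aM-bV}=e^{\tau/4-a\tau/2}\Big(\frac\eta{\sinh\eta\tau}\Big)^{1/2}(\kappa+2w)^{-1/2}\,e^{m(J-1)} .
\]
This is \eqref{eq:psi}, since $2\kappa_0\sinh(\tau/2)=e^{\tau/2}$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:theta}.}
(i) $\Theta_l(u)$ is the trace of the heat kernel of Brownian motion killed on leaving $(0,l)$.
This trace is $p(u)$ times the integral over $x$ of the probability that a bridge from $x$ to $x$ stays in $(0,l)$.
The integral equals $\E(l-\mathcal R_u)_+$.
The other two formulas follow from the definitions.

(ii) Euler's product for $\sinh$ and Frullani's integral give the first formula.
Differentiating it in $l$ gives the second.
The third follows from $\sinh2x=2\sinh x\cosh x$.

(iii) Recall that $x=\int_0^\infty(1-e^{-x^2u/2})p(u)\dd u/u$.
Subtracting this from the second formula in (ii), and letting $x\to\infty$ to identify the constant, gives
\[
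x\coth(x\ell)-x=\int_0^\infty e^{-x^2u/2}\{p(u)-G_\ell(u)\}\frac{\mathrm du}u,\qquad p-G_\ell\ge0 .
\]
By (ii), $e^{-yx\coth(x\ell)}$ is the Laplace transform, in $x^2/2$, of a subprobability measure.
By the last display, $e^{-yx}$ is the transform of this measure plus a nonnegative measure.
Since $e^{-yx}$ is the transform of the first passage density $(y/u)\phi_u(y)$, the density $q_y$ exists and $q_y(u)\le(y/u)\phi_u(y)$.
This gives the inequality.
Finally, Frullani's integral shows that $\int_0^\infty q_y(u)\dd y/y$ and $A_\ell(u)/u$ have the same integral against $1-e^{-x^2u/2}$ for every $x$.
They are therefore equal almost everywhere. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:key}.}
Write $G=G_\ell$, $A=A_\ell$ and $\Pi=G/p=\PP(\mathcal R_u<\ell)$.
Put $B=\ell G-\Theta_\ell=p\,\E[\mathcal R_u;\mathcal R_u<\ell]$.
By Lemma \ref{lem:theta}(i) and $\ell\le\tau$,
\[
0\le B\le\min(A,\ell G),\qquad \Theta_\tau\ge\Theta_\ell+(\tau-\ell)G .
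\]
It follows that $\tau G-\Theta_\tau\le B$ and $\Theta_\tau\ge(\tau/\ell-1)B$. Therefore
\begin{equation}\label{eq:varpi}
\varpi\le\frac BA\Big\{1-\Big(\frac\tau\ell-1\Big)(\mathcal E-1)\Big\}_+\le1 .
\end{equation}

For $\beta>0$,
\[
\sup_{z\ge0}e^{\beta z}\bar\Phi(z)\le\frac{e^{\beta^2/2}}{\beta\sqrt{2\pi}} .
\]
Indeed, at a maximizer $z\geq0$ the derivative is nonpositive, so that $\bar\Phi(z)\le\phi_1(z)/\beta$, and $e^{\beta z}\phi_1(z)\le e^{\beta^2/2}/\sqrt{2\pi}$.
With $\beta=\kappa_0\sqrt u$ the bound is $c\,p(u)e^{\kappa_0^2u/2}$.
It thus suffices to prove
\begin{equation}\label{eq:goal}
\varpi(u)\,e^{\kappa_0^2u/2}\le\frac\tau c\,(1+\Pi).
\end{equation}

By \eqref{eq:series}, $\tau/c$ and $\ell/c$ increase with $c$.
So does $\tau/\ell$, because the ratio $(2j-1)/j$ of the coefficients of the two series increases with $j$.
At $c=7/8$ we have $\tau=2.0794\ldots$ and $\ell=1.5902\ldots$, so that
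\[
\tau/c>2.37,\qquad \tau/\ell>1.3,\qquad \ell/c<1.82 .
\]

\emph{Case 1: $c\ge7/8$.}
Here $\kappa_0^2/(\kappa_0-1/4)=1/\{c(1-c/4)\}<3/2$, so $e^{\kappa_0^2u/2}\le\mathcal E^{3/2}$.
By \eqref{eq:varpi}, the left side of \eqref{eq:goal} is at most $(1.3-0.3\,\mathcal E)_+\,\mathcal E^{3/2}$.
This is largest at $\mathcal E=2.6$, where it is less than $2.19<\tau/c$.

\emph{Case 2: $c\le7/8$.}
Put $\nu=\ell/c\in[1,1.82]$ and $\zeta=\pi^2u/(2\ell^2)$.
Then $\kappa_0^2u/2=\nu^2\zeta/\pi^2$ and $\tau/c\ge\nu$.
By \eqref{eq:varpi} it suffices to show that
\[
\frac BA\,\Upsilon(\zeta)\le1+\Pi,\qquad
\Upsilon(\zeta)=\max_{1\le\nu\le1.82}\frac{e^{\nu^2\zeta/\pi^2}}{\nu}.
\]
The function being maximized is convex in $\nu$, so the maximum is attained at an endpoint.
This gives $\Upsilon(3)<1.51$.
Also, $\Upsilon$ is increasing, and $\Upsilon(\zeta)\le1.51\,e^{0.34(\zeta-3)}$ for $\zeta\ge3$.
In terms of $\zeta$,
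\[
\ell p=\frac12\sqrt{\frac\pi\zeta},\quad
\Theta_\ell=\sum_{j\ge1}e^{-j^2\zeta},\quad
\ell G=\sum_{j\ge1}2j^2\zeta e^{-j^2\zeta},\quad
A=\sum_{j\ge1}(-1)^{j-1}e^{-j^2\zeta/4}.
\]
By Brownian scaling, $\Pi$ decreases with $\zeta$.
For $\zeta\le3$ we therefore have $\Pi\ge12\sqrt{3/\pi}\,e^{-3}>0.58$.
Since $B\le A$, the required inequality follows from $1.51<1.58$.

For $\zeta\ge3$ we have $\ell G\le2.01\zeta e^{-\zeta}$, $\Theta_\ell\ge e^{-\zeta}$ and $A\ge e^{-\zeta/4}(1-e^{-9/4})$. Hence
\[
\frac BA\,\Upsilon(\zeta)\le1.51\,\frac{(2.01\zeta-1)\,e^{-3\zeta/4+0.34(\zeta-3)}}{1-e^{-9/4}} .
\]
The right side decreases on $[3,\infty)$, because $2.01/5.03<0.41$.
At $\zeta=3$ it is less than $1.51\times0.6<1$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:build}.}
We represent the pair as a sum of Poisson jumps and modify it twice.
Each modification can only lower the second coordinate or raise the first.

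\emph{Step 1: the jumps.}
By Lemma \ref{lem:theta}(ii),
\begin{equation}\label{eq:levy}
\kappa-\kappa_0=\int_0^\infty(1-e^{-bu})\,e^{-u/8}G_\tau(u)\frac{\mathrm du}u,\qquad
\bar\kappa-\kappa_0=\int_0^\infty(1-e^{-bu})\,e^{-\kappa_0u/2}G_\ell(u)\frac{\mathrm du}u .
\end{equation}
These are the Laplace exponents of subordinators $\sigma$ and $\bar\sigma$.
Since $G_\ell\le G_\tau$ and $\kappa_0>1$, they can be coupled so that $\bar\sigma_y\le\sigma_y$.
The four terms of \eqref{eq:psi} are the exponents of independent pairs, as follows.
\begin{enumerate}[label=(\alph*)]
\item The first term equals $\int_0^\infty\{e^{-2yw-y(\kappa-\kappa_0)}-1\}e^{-\kappa_0y}\dd y/(2y)$.
It describes jumps $(\sqrt{2y}\,Z,\,2y+u)$.
Here $y$ has intensity $e^{-\kappa_0y}\dd y/(2y)$, $Z$ is standard normal, and $u$ is independent of $Z$ with the law of $\sigma_y$.
\item The second term describes jumps $(0,u)$ with intensity
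\[
e^{-u/8}\Theta_\tau(u)\frac{\mathrm du}{2u}=e^{-\kappa_0u/2}\,\mathcal E(u)\Theta_\tau(u)\frac{\mathrm du}{2u}.
\]
\item The third term describes a Poisson number of jumps, with mean $m$, each with transform $J$.
That $J$ is the transform of a probability law is verified in Step 2.
\item The last term is the constant $(-\tau/2,0)$.
\end{enumerate}

\emph{Step 2: the first modification.}
In (a), replace $\sigma$ by $\bar\sigma$.
By Lemma \ref{lem:theta}(iii), the intensity of $(y,u)$ becomes
\[
\Lambda(\mathrm dy,\mathrm du)=e^{-\kappa_0u/2}q_y(u)\frac{\mathrm dy\dd u}{2y},
\qquad\text{with $u$-marginal}\quad e^{-\kappa_0u/2}A_\ell(u)\frac{\mathrm du}{2u}.
\]

In (c), replace $J$ by $\bar J=(\bar\kappa+a)/(\kappa_0+2w)$.
We show that $\bar J$ dominates $J$.
Put $\theta_*=\sqrt{\kappa+2b}$.
Then $J=(\kappa+a)/(\theta_*^2-a^2)$ and $\bar J=(\bar\kappa+a)/(\theta^2-a^2)$.
Using \eqref{eq:det} and $\bar\kappa^2-\theta^2=(\theta/\sinh\theta\ell)^2$, we obtain
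\begin{align*}
J&=\int_{\mathbb R}e^{ax}e^{-\theta_*|x|}\Big\{\mathbf 1_{\{x>0\}}+\frac{(\eta/\sinh\eta\tau)^2}{2\theta_*(\kappa+\theta_*)}\Big\}\dd x,\\
\bar J&=\int_{\mathbb R}e^{ax}e^{-\theta|x|}\Big\{\mathbf 1_{\{x>0\}}+\frac{(\theta/\sinh\theta\ell)^2}{2\theta(\bar\kappa+\theta)}\Big\}\dd x .
\end{align*}
Corresponding factors in the two lines are equal at $b=0$.
We check that each factor, divided by its value at $b=0$, is the Laplace transform of a nonnegative variable, and that this variable is stochastically smaller in the second line.
\begin{itemize}
\item Let $I$ be a subordinator with exponent $\theta-\sqrt{\kappa_0}$, independent of $\sigma$.
Since $\theta_*(b)=\theta(b+(\kappa-\kappa_0)/2)$, the exponent $\theta_*-\sqrt{\kappa_0}$ belongs to $I_y+\sigma_{I_y/2}\ge I_y$.
This settles the factor $e^{-\theta_*|x|}$.
\item The same comparison, together with $\bar\sigma_y\le\sigma_y$, settles $1/\theta_*=\int_0^\infty e^{-y\theta_*}\dd y$ and $1/(\kappa+\theta_*)=\int_0^\infty e^{-y(\kappa+\theta_*)}\dd y$.
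\item By Euler's product, $\eta/\sinh\eta\tau$ corresponds to a sum of independent exponential variables with rates $1/8+j^2\pi^2/(2\tau^2)$, $j\geq1$.
For $\theta/\sinh\theta\ell$ the rates are $\kappa_0/2+j^2\pi^2/(2\ell^2)$, which are larger.
\end{itemize}
Thus $J$ and $\bar J$ are transforms of probability laws with the same first marginal.
Given the first coordinate, the second is stochastically smaller under $\bar J$.

\emph{Step 3: the second modification.}
Let $\vartheta=2m/(\tau\kappa_0)\in[0,1]$.
In each jump of type (a), keep $u$ with probability $\vartheta\varpi(u)$ and otherwise replace it by zero.
This is possible since $\varpi\le1$.
Thin the jumps of type (b) to the intensity
\[
\vartheta\,e^{-\kappa_0u/2}\min\{\tau G_\ell(u),\,\mathcal E(u)\Theta_\tau(u)\}\frac{\mathrm du}{2u}.
\]
Replace the constant in (d) by $(-\vartheta\tau/2,0)$.
The resulting pair $(M^*,V^*)$ dominates the original one.
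It has finite means, and $V^*>0$ because there are infinitely many jumps of type (a).

The modified jumps of type (a) have exponent
\[
-\tfrac12\log(1+2cw)-\vartheta\int e^{-2yw}(1-e^{-bu})\,\varpi(u)\,\Lambda(\mathrm dy,\mathrm du).
\]
By \eqref{eq:levy} and the identity $\min\{\tau G_\ell,\mathcal E\Theta_\tau\}=\tau G_\ell-\varpi A_\ell$, those of type (b) have exponent
\[
-\frac{\vartheta\tau}2(\bar\kappa-\kappa_0)+\vartheta\int(1-e^{-bu})\,\varpi(u)\,\Lambda(\mathrm dy,\mathrm du).
\]
Moreover,
\[
m(\bar J-1)-\frac{\vartheta\tau}2a-\frac{\vartheta\tau}2(\bar\kappa-\kappa_0)=-\vartheta\tau w\,\frac{\bar\kappa+a}{\kappa_0+2w}.
\]
The exponent of $(M^*,V^*)$ is therefore
\[
\Psi^*=-\tfrac12\log(1+2cw)-\vartheta\tau w\,\frac{\bar\kappa+a}{\kappa_0+2w}
+\vartheta\int(1-e^{-2yw})(1-e^{-bu})\,\varpi(u)\,\Lambda(\mathrm dy,\mathrm du).
\]

\emph{Step 4: regularity.}
Since $\mathcal Dw=0$, we have $\mathcal D\Psi^*=-\vartheta w\widehat K$, where
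\begin{equation}\label{eq:Khat}
\widehat K=\tau\,\frac{1+a\,\partial_b\bar\kappa}{\kappa_0+2w}
-a\int ue^{-bu}\Big(\int_0^{2y}e^{-ws}\dd s\Big)\varpi(u)\,\Lambda(\mathrm dy,\mathrm du).
\end{equation}
We invert this transform by means of
\begin{gather*}
e^{-ws}=e^{-bs}\int e^{ax}\phi_s(x)\dd x,\qquad
ae^{-ws}=e^{-bs}\int e^{ax}\,\frac xs\,\phi_s(x)\dd x,\\
\frac1{\kappa_0+2w}=\frac12\int_0^\infty e^{-\kappa_0s/2}e^{-ws}\dd s,\qquad
\partial_b\bar\kappa=\int_0^\infty e^{-bu}e^{-\kappa_0u/2}G_\ell(u)\dd u,
\end{gather*}
and the first passage decomposition
\[
\phi_v(x)=\int_0^v\frac{|x|}{v-u}\,\phi_{v-u}(x)\,p(u)\dd u,\qquad x\ne0 .
\]
Define
\[
H(u,s)=\varpi(u)\,e^{\kappa_0s/2}\,u\int_{s/2}^\infty q_y(u)\frac{\mathrm dy}y\ge0 .
\]
Then \eqref{eq:Khat} is the transform of the density
\begin{equation}\label{eq:density}
\frac{e^{-\kappa_0v/2}}2\int_0^v\frac{|x|}{v-u}\,\phi_{v-u}(x)
\Big[\tau p(u)+\operatorname{sgn}(x)\big\{\tau G_\ell(u)-H(u,v-u)\big\}\Big]\dd u .
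\end{equation}
By Lemma \ref{lem:theta}(iii) and Lemma \ref{lem:key}, $H\le\tau(p+G_\ell)$.
Hence the bracket is nonnegative for $x>0$.
For $x<0$ it equals $\tau(p-G_\ell)+H$, which is nonnegative because $G_\ell\le p$.
The three terms in the bracket have total absolute value at most $4\tau p(u)$.
This justifies the changes in the order of integration and bounds \eqref{eq:density} by the integrable function $2\tau e^{-\kappa_0v/2}\phi_v(x)$.
Thus $(M^*,V^*)$ is regular. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
By Lemma \ref{lem:mehler} and independence, $(M,V)$ has exponent $\sum_j\Psi_{m_j}(\rho_ja,\rho_j^2b)$ with $m_j=\delta_j^2/2$.
Since $\Psi_m$ is affine in $m$, we may replace each $m_j$ by the average over the indices with the same value of $\rho_j$.
By \eqref{eq:cond}, each average is at most $\tau\kappa_0/2$.
Lemma \ref{lem:build} gives a dominating regular pair for each $j$.
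Take these pairs independent, rescale them by $(\rho_j,\rho_j^2)$ and add them.
The sum is regular and dominates $(M,V)$.
Lemma \ref{lem:stein} completes the proof. \qed

\section{Remaining Proofs}

\noindent\textbf{Proof of Proposition \ref{prop:limit}.}
Sums without limits run over $R<t\le T$.
We use two standard facts.

(F1) If $\mathbf c_t$ is $\mathcal F_{t-h}$-measurable and $\max_t\|\mathbf c_t\|$ is $o_p(1)$, or $O_p(1)$, then so is $T^{-1/2}\sum\boldsymbol\xi_t'\mathbf c_t$.
To see this, truncate each $\mathbf c_t$ and note that terms at least $h$ periods apart are uncorrelated.

(F2) Let $\mathbf c_t$ and $\tilde{\mathbf c}_t$ have continuous weak limits as functions of $t/T$.
Replacing $\mathbf Q_t$ by $\mathbf Q$ in $T^{-1}\sum\mathbf c_t'\mathbf Q_t\tilde{\mathbf c}_t$ changes the sum by $o_p(1)$.
The same holds for $\boldsymbol\xi_t\boldsymbol\xi_{t-j}'$ and $\boldsymbol\Gamma_j$.
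This follows from Assumption \ref{ass:1}(b) and (c) on approximating the weights by step functions.

Put $\epsilon=a_T/(n\sqrt T)$, $\mathbf g=\boldsymbol\gamma/\epsilon$, $\mathbf S_t=T^{-1/2}\sum_{s\le t}\boldsymbol\xi_s$ and $\bar{\mathbf Q}_t=T^{-1}\sum_{s\le t}\mathbf Q_s$.
Let $\mathbf b_{lt}$ be $\epsilon^{-1}$ times the error of model $l$ in estimating $(\boldsymbol\beta',\boldsymbol\gamma')'$, where the benchmark estimates $\boldsymbol\gamma$ by zero.
Then
\begin{equation}\label{eq:D}
D_t=2T^{-1/2}\boldsymbol\xi_t'(\mathbf b_{2t}-\mathbf b_{1t})+T^{-1}(\mathbf b_{1t}'\mathbf Q_t\mathbf b_{1t}-\mathbf b_{2t}'\mathbf Q_t\mathbf b_{2t}).
\end{equation}
Superscripts refer to the two blocks of regressors.
We have $\mathbf b_{2t}=\bar{\mathbf Q}_{t-h}^{-1}\mathbf S_{t-h}$.
The blocks of $\mathbf b_{1t}$ are $(\bar{\mathbf Q}^{11}_{t-h})^{-1}(\mathbf S^1_{t-h}+\bar{\mathbf Q}^{12}_{t-h}\mathbf g)$ and $-\mathbf g$.
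Since $\mathbf Q$ is the identity, uniformly in $R<t\le T$,
\[
\mathbf b_{2t}=\frac Tt\,\mathbf S_{t-h}+o_p(1),\qquad
\mathbf b_{1t}=\begin{pmatrix}(T/t)\,\mathbf S^1_{t-h}\\-\mathbf g\end{pmatrix}+o_p(1+\|\mathbf g\|).
\]

If $\|\mathbf g\|\to\infty$, then (F1) and (F2), applied along subsequences on which $\mathbf g/\|\mathbf g\|$ converges, give $\sum D_t/\|\mathbf g\|^2\to c$ in probability.
This proves (ii).

Suppose now that $\mathbf g$ converges.
Write $\mathbf s_t=\mathbf S_t^2$ and $\mathbf z_t=\boldsymbol\xi_t^2$ for the second blocks.
By (F1) and (F2),
\[
\sum D_t=2T^{-1/2}\sum\mathbf z_t'\Big(\mathbf g+\frac Tt\,\mathbf s_{t-h}\Big)+c\|\mathbf g\|^2-\frac1T\sum\frac{T^2}{t^2}\|\mathbf s_t\|^2+o_p(1).
\]
We use the identity
\[
2T^{-1/2}\mathbf z_t'\mathbf s_{t-h}=\|\mathbf s_t\|^2-\|\mathbf s_{t-1}\|^2-\frac1T\Big(\|\mathbf z_t\|^2+2\sum_{j=1}^{h-1}\mathbf z_t'\mathbf z_{t-j}\Big).
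\]
Multiply it by $T/t$, sum by parts, and apply (F2) to the last term. This gives
\[
\sum D_t=2\mathbf g'(\mathbf s_T-\mathbf s_R)+c\|\mathbf g\|^2+\|\mathbf s_T\|^2-\frac{\|\mathbf s_R\|^2}\lambda-\tau\sum_{j=1}^k\rho_j+o_p(1).
\]
The $j$th coordinate of $\mathbf s_{\lfloor rT\rfloor}$ converges to $\sqrt{\rho_j}\,W_j(r)$, and $g_j\to\sqrt{\rho_j}\,\delta_j$.
Hence $\sum D_t\Rightarrow2M$.

For the denominator, the squares of the second term in \eqref{eq:D} sum to $O_p(T^{-1})$.
Centering is negligible because $\sum D_t=O_p(1)$.
By (F2), $\sum_{|t-s|<h}D_tD_s$ equals
\[
\frac4T\sum\Big(\mathbf g+\frac Tt\,\mathbf s_t\Big)'\mathrm{diag}(\rho_1,\dots,\rho_k)\Big(\mathbf g+\frac Tt\,\mathbf s_t\Big)+o_p(1).
\]
This converges to $4V$ jointly with the numerator.
Since $V>0$ almost surely, (i) follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:size}.}
It suffices to prove the bound along subsequences on which either $\boldsymbol\delta_T$ converges or $\|\boldsymbol\delta_T\|\to\infty$.

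In case (i), suppose that $\|\boldsymbol\delta_T\|\to\infty$.
Proposition \ref{prop:limit}(ii) and Assumption \ref{ass:2} then give $\E\sum D_t\to\infty$, which contradicts $H_0$.
So $\boldsymbol\delta_T\to\boldsymbol\delta$.
Fatou's lemma and Assumption \ref{ass:2} yield $\E(2M)\le\liminf\E\sum D_t\le0$.
By \eqref{eq:mean}, this is \eqref{eq:cond}.
In case (ii), $\boldsymbol\delta_T$ is bounded and each of its limit points satisfies \eqref{eq:cond}.

Let $z=\Phi^{-1}(1-\alpha)>0$.
By Proposition \ref{prop:limit}(i) and Theorem \ref{thm:main}, for every $z'\in[0,z)$,
\[
\limsup\PP(S_{nT}>z)\le\PP(M\ge z\sqrt V)\le\PP(M>z'\sqrt V)\le\bar\Phi(z').
\]
Let $z'$ increase to $z$. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:sharp}.}
(i) As $c\to0$ we have $\delta_j^2\to1$, and
\begin{gather*}
\frac M{\sqrt c}=\sum_j\rho_j\{\delta_j+W_j(\lambda)\}\frac{W_j(1)-W_j(\lambda)}{\sqrt c}+o_p(1),\\
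\frac Vc=\sum_j\rho_j^2\{\delta_j+W_j(\lambda)\}^2+o_p(1).
\end{gather*}
The leading term of $V/c$ is bounded away from zero in probability.
Conditionally on the $W_j(\lambda)$, the studentized ratio of the leading terms is exactly standard normal.

(ii) Let $\bar\rho=\max_j\rho_j$.
The variable $V$ is the squared $L^2$ norm of a Gaussian process whose covariance operator has norm at most $4\bar\rho^2$.
Hence $\mathrm{Var}(V)\le16\bar\rho^2\E(V)$, and $V/\E(V)\to1$ in probability.
The variable $M$ is a Gaussian quadratic polynomial whose quadratic part has eigenvalues $\pm\rho_j\sqrt c/2$.
Its cumulant of order $j\ge3$ is therefore bounded in absolute value by a constant times $\bar\rho^{\,j-2}\mathrm{Var}(M)$.
By \eqref{eq:var}, $\mathrm{Var}(M)/\E(V)$ lies in $[c/\tau,1]$.
Every subsequential limit of $(M-\E M)/\sqrt V$ is thus $N(0,\varsigma^2)$ with $0<\varsigma^2\le1$.
Since $\E(M)\le0$, the result follows. \qed

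\end{document}
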